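\documentclass[11pt,final,onecolumn]{IEEEtran}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\hb}{\bar{h}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\INR}{\mathrm{INR}}

\begin{document}
\title{A Short Proof of the Generalized Degrees of Freedom of the
Symmetric Gaussian $K$ User Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Jafar and Vishwanath that the symmetric Gaussian interference channel with $K$ users and $\INR=\SNR^\alpha$ has the same generalized degrees of freedom per user as the two user channel when $\alpha\neq1$, and $1/K$ when $\alpha=1$. One scalar constellation serves all five interference regimes. The SNR is taken to infinity along values at which the cross gain is a ratio of two coprime integers of prescribed sizes. The interferers then align on one arithmetic progression, and coprimality separates that progression from the desired signal. Along these SNR values, treating interference as noise achieves the sum capacity to within a constant number of bits.
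\end{abstract}

\section{Introduction}
Etkin, Tse and Wang \cite{ETW} introduced the generalized degrees of freedom (GDOF) and showed that for two symmetric users they trace a W-shaped curve in the interference level $\alpha$. Jafar and Vishwanath \cite{JV} proved that each of $K$ symmetric users can attain the same curve, except at $\alpha=1$. The outerbound is inherited from two users, so the substance of their theorem is achievability. Their proof has a separate scheme for each of the five segments of the curve. Four of the schemes are translated from a deterministic model and code over the digits of a base $Q$ expansion, which calls for control of carries, an error analysis for each digit, and a final limit $Q\to\infty$. Two of these also repeat digits in reverse order and cancel them block by block. Later work replaced the digits by a small number of layers. Ordentlich, Erez and Nazer \cite{OEN} approximate the $K$ user sum capacity to within a constant gap outside an outage set of channel gains. This finer result uses nested lattice codes, the compute-and-forward transform, and Diophantine estimates of the outage set, regime by regime. For two users, Dytso, Tuninetti and Devroye \cite{DTD} superpose a discrete and a Gaussian input and treat interference as noise. They bound the minimum distance of the received constellation, in part again outside an outage set.

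In this work we show that the theorem of \cite{JV} needs neither digit expansions nor outage estimates. The GDOF are defined in \cite{JV} as a limit superior, and the proof there uses this to restrict the cross gain to the values $Q^{\pm M}$. We use the same freedom differently, and take the cross gain to be $p/q$, with $p$ a power of $2$ and $q$ a power of $3$ whose sizes are suitable powers of the SNR. The required minimum distance then follows from the fact that $qu+ps$ determines the integers $u,s\in[0,\max(p,q))$. This choice, and the resulting single proof for all $\alpha\neq1$, are our contribution. The other ingredients are known. The division into common and private parts is due to Han and Kobayashi \cite{HK}, and the private part is placed at the noise level of the other receivers as in \cite{ETW}. The same two layers are used with lattices in \cite{OEN}. Minimum distance is converted into rate by the argument of Ozarow and Wyner \cite{OW}, as in \cite{DTD}. Integer constellations for rational gains appear in \cite{MGK,OE,JaV}. In particular, it is observed in \cite{MGK,OE} that the size of the numerator or denominator of a fixed rational gain governs what such constellations achieve. We begin by fixing the model.

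\section{The Symmetric Gaussian Interference Channel}
There are $K\geq2$ users with independent messages. In each channel use, receiver $k$ observes
\begin{equation}\label{eq:channel}
Y_k=X_k+g\sum_{j\neq k}X_j+Z_k,\qquad g=\sqrt{\INR/\SNR}.
\end{equation}
All signals are real, the noise $Z_k$ is white Gaussian with mean zero and variance one, and each input has average power at most $\SNR$. The error probability of a receiver depends only on its own noise, so we may take $Z_1,\ldots,Z_K$ to be independent. We fix $\alpha\geq0$, set $\INR=\SNR^\alpha$, and work with the amplitude
\[
A=\sqrt{\SNR}>1,\qquad\text{so that}\qquad g=A^{\alpha-1}.
\]
With $C_\Sigma(A,\alpha)$ denoting the sum capacity, the GDOF per user are defined, as in \cite{JV}, by
\begin{equation}\label{eq:gdof}
d(\alpha)=\frac1K\limsup_{A\to\infty}\frac{C_\Sigma(A,\alpha)}{\log A}.
\end{equation}
Logarithms are to base $2$, and $O(1)$ denotes a quantity bounded in terms of $K$ and $\alpha$ only.

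Apart from Fano's inequality, the Gaussian maximum entropy bound and the capacity of the single user Gaussian channel, we use only the following form of the channel coding theorem \cite[Chs.~3 and~6]{EK}. \emph{If $X_1,\ldots,X_K$ are independent and take finitely many values in $[-A,A]$, then any nonnegative rates $R_k<I(X_k;Y_k)$ are simultaneously achievable.} This is the usual rate for treating interference as noise: with independent i.i.d.\ random codebooks, user $k$ sees the memoryless channel from $X_k$ to $Y_k$.

\section{Generalized Degrees of Freedom (GDOF)}
The result to be proved is the following.
\begin{theorem}[Jafar and Vishwanath \cite{JV}]\label{thm:main}
For every $K\geq2$ we have $d(1)=1/K$. For every $\alpha\geq0$ with $\alpha\neq1$, we have $d(\alpha)=w(\alpha)$, where
\begin{equation}\label{eq:w}
w(\alpha)=\min\left\{1,\ \max(\alpha,1-\alpha),\ \frac{1+|1-\alpha|}{2}\right\}
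=\begin{cases}
1-\alpha, & 0\leq\alpha\leq\frac12,\\
\alpha, & \frac12\leq\alpha\leq\frac23,\\
1-\frac{\alpha}{2}, & \frac23\leq\alpha<1,\\
\frac{\alpha}{2}, & 1<\alpha\leq2,\\
1, & \alpha\geq2.
\end{cases}
\end{equation}
\end{theorem}

{\it Remark 1:} The main theorem of \cite{JV} is displayed as an upper bound, and five lemmas there supply the matching lower bounds. Theorem~\ref{thm:main} includes both directions.

\subsection{Proof of Outerbound}
Nothing in this subsection is new. As in \cite{JV}, we reduce to the two user bounds of \cite{ETW}, whose derivations we include for completeness. Boldface letters denote vectors over a block of length $n$. Put $\hb(\cdot)=h(\cdot)-\frac n2\log(2\pi e)$, and likewise for conditional entropies. Then $\hb(\bZ_k)=0$, and a vector whose coordinates have average variance at most $\sigma^2$ has $\hb\leq\frac n2\log\sigma^2$.

If $\alpha=1$, every $\bY_k$ has the same joint law with the inputs as $\bY_1$. Fano's inequality and the independence of the inputs give
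\[
n\sum_kR_k-o(n)\leq\sum_kI(\bX_k;\bY_1)\leq I(\bX_1,\ldots,\bX_K;\bY_1)\leq\frac n2\log(1+KA^2).
\]
One user transmitting alone achieves $\frac12\log(1+A^2)$. Hence $d(1)=1/K$.

For general $\alpha$, reveal $\bX_3,\ldots,\bX_K$ to receivers $1$ and $2$. After subtracting these signals they hold
\[
\bY_1=\bX_1+\bG_2,\quad \bY_2=\bX_2+\bG_1,\qquad\text{where}\quad
\bG_1=g\bX_1+\bZ_2,\quad \bG_2=g\bX_2+\bZ_1.
\]
By Fano's inequality, $nR_k\leq I_k+o(n)$ for $k=1,2$, where $I_k=I(\bX_k;\bY_k)$. We bound these quantities in three ways. First,
\begin{equation}\label{eq:ob1}
I_1\leq I(\bX_1;\bY_1|\bX_2)\leq\frac n2\log(1+A^2),
\end{equation}
and the same holds for $I_2$. Second, $I_1\leq I(\bX_1;\bG_1,\bY_1)=\hb(\bG_1)+\hb(\bY_1|\bG_1)-\hb(\bG_2)$. Add the corresponding bound on $I_2$ and use $\bY_1-\bG_1/g=g\bX_2+\bZ_1-\bZ_2/g$ and its counterpart for $\bY_2$. This gives
\begin{equation}\label{eq:ob2}
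I_1+I_2\leq\hb(\bY_1|\bG_1)+\hb(\bY_2|\bG_2)\leq n\log(1+g^2A^2+g^{-2}).
\end{equation}
Third, $I_2\leq I(\bX_2;\bY_1,\bY_2|\bX_1)$ and $\bY_2-g\bX_1-(\bY_1-\bX_1)/g=\bZ_2-\bZ_1/g$, so
\begin{align}
I_1+I_2&\leq I(\bX_1,\bX_2;\bY_1)+I(\bX_2;\bY_2|\bX_1,\bY_1)=\hb(\bY_1)+\hb(\bY_2|\bX_1,\bY_1)\nonumber\\
&\leq\frac n2\log(1+A^2+g^2A^2)+\frac n2\log(1+g^{-2}).\label{eq:ob3}
\end{align}
Since $gA=A^\alpha$ and $1/g=A^{1-\alpha}$, the bounds (\ref{eq:ob1})--(\ref{eq:ob3}) give, in order, the three terms of the minimum in (\ref{eq:w}). Thus $(R_1+R_2)/2\leq w(\alpha)\log A+O(1)$. Averaging over all pairs of users yields
\begin{equation}\label{eq:outer}
\frac1KC_\Sigma(A,\alpha)\leq w(\alpha)\log A+O(1),
\end{equation}
and so $d(\alpha)\leq w(\alpha)$. It remains to meet this bound when $\alpha\neq1$.

\section{Achievability of Generalized Degrees of Freedom}
\subsection{Preliminary Setup}
Suppose that $g=p/q$ for coprime positive integers $p$ and $q$. We find a rate for every such channel, and choose $p$ and $q$ afterwards. Define
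\begin{equation}\label{eq:param}
\lambda=\max\left(1,\frac1g\right),\qquad
t=\min\left\{\frac{A}{\lambda q},\ \frac{\max(p,q)}{K}\right\}.
\end{equation}
Note that $1\leq\lambda\leq A$, because $\alpha\geq0$.

\subsubsection{Transmit Scheme}
User $k$ has a common symbol $U_k$, uniform on $\{0,\ldots,\lceil t\rceil-1\}$, and a private symbol $V_k$, uniform on $\{0,\ldots,\lfloor\lambda\rfloor-1\}$. All $2K$ symbols are independent. The channel input is
\begin{equation}\label{eq:input}
X_k=\lambda qU_k-V_k.
\end{equation}
Since $U_k<t$ and $V_k<\lambda$, both $\lambda qU_k$ and $V_k$ lie in $[0,A)$. Hence $|X_k|<A$.

\subsubsection{Receive Scheme}
Let $S_k=\sum_{j\neq k}U_j$. Since $gq=p$, equation (\ref{eq:channel}) becomes $Y_k=T_k+N_k$, where
\begin{equation}\label{eq:output}
T_k=\lambda(qU_k+pS_k)-V_k,\qquad N_k=Z_k-g\sum_{j\neq k}V_j.
\end{equation}
Thus the common symbols of all the interferers enter through the single integer $S_k$. Their private symbols are at the noise level: $V_j=0$ if $g\geq1$ and $V_j<1/g$ otherwise, so $gV_j\in[0,1)$ always. In particular, $\mathrm{Var}(N_k)\leq1+(K-1)/4$.

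\begin{lemma}\label{lem:distance}
Distinct values of the triple $(U_k,S_k,V_k)$ give values of $T_k$ that differ by at least $1$.
\end{lemma}
\begin{IEEEproof}
Let $(u,s,v)\neq(u',s',v')$ be two values of the triple. If the integers $qu+ps$ and $qu'+ps'$ are different, then the values of $T_k$ differ by at least $\lambda-(\lfloor\lambda\rfloor-1)\geq1$.

Otherwise $q(u-u')=p(s'-s)$. By coprimality, $p$ divides $u-u'$ and $q$ divides $s'-s$. Both differences are smaller in absolute value than $Kt\leq\max(p,q)$. So one of them is zero, and then so is the other. Hence $v\neq v'$, and the values of $T_k$ differ by $|v-v'|\geq1$.
\end{IEEEproof}

\begin{lemma}\label{lem:rate}
If $g=p/q$ with $p$ and $q$ coprime, then
\begin{equation}\label{eq:rate}
\frac1KC_\Sigma(A,\alpha)\geq
\log\max\left\{A^{1-\alpha},\ \min\left(\frac Aq,\ \frac{qA^{|1-\alpha|}}{K}\right)\right\}-\frac12\log(8\pi eK).
\end{equation}
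\end{lemma}
\begin{IEEEproof}
Let $D$ be uniform on $[0,1)$ and independent of everything else. By Lemma~\ref{lem:distance}, the intervals $[\tau,\tau+1)$ are disjoint as $\tau$ ranges over the values of $T_k$. Given $Y_k$, the density of $T_k+D$ on such an interval is $\Pr(T_k=\tau|Y_k)$. Therefore
\[
H(T_k|Y_k)=h(T_k+D|Y_k)\leq h(D-N_k)\leq\frac12\log(2\pi eK),
\]
where the last step uses $\mathrm{Var}(D-N_k)\leq\frac1{12}+1+\frac{K-1}4\leq K$. By Lemma~\ref{lem:distance} again, $T_k$ determines $(U_k,V_k)$. Hence
\[
I(X_k;Y_k)\geq I(U_k,V_k;Y_k)\geq\log\big(\lceil t\rceil\lfloor\lambda\rfloor\big)-\frac12\log(2\pi eK).
\]
Now $\lceil t\rceil\lfloor\lambda\rfloor\geq\frac12\max(\lambda,\lambda t)$ and $\lambda\geq A^{1-\alpha}$. Also $\lambda\max(p,q)=q\max(g,1/g)=qA^{|1-\alpha|}$, so $\lambda t$ is the minimum that appears in (\ref{eq:rate}). The channel coding theorem completes the proof.
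\end{IEEEproof}

\subsection{All Interference Regimes}
The next lemma establishes the innerbound for the five regimes at once.
\begin{lemma}\label{lem:all}
Let $\alpha\geq0$ and $\alpha\neq1$. There is a sequence of amplitudes $A\to\infty$ along which
\[
\frac1KC_\Sigma(A,\alpha)\geq w(\alpha)\log A-O(1).
\]
\end{lemma}
\begin{IEEEproof}
Let
\[
\delta=\min\left\{1,\ \alpha,\ \frac{1+|1-\alpha|}{2}\right\}.
\]
Since $1-\alpha$ exceeds neither the first nor the third term, $\max(1-\alpha,\delta)=w(\alpha)$.

For $m=1,2,\ldots$, let $p$ be the largest of $1,2,4,\ldots$ not exceeding $m^{\alpha-\delta}$, and let $q$ be the largest of $1,3,9,\ldots$ not exceeding $m^{1-\delta}$. These exist because $\delta\leq\alpha$ and $\delta\leq1$, and they are coprime. As $\alpha\neq1$, we may set
\begin{equation}\label{eq:chooseA}
A=(p/q)^{1/(\alpha-1)},
\end{equation}
which makes $g=p/q$. The ratio $p/q$ is within a factor of $3$ of $m^{\alpha-1}$, so $\log A=\log m+O(1)$. Thus $A\to\infty$ (we discard the finitely many $m$ with $A\leq1$), and $\log q=(1-\delta)\log A+O(1)$.

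The two terms of the minimum in (\ref{eq:rate}) are now, up to constant factors, $A^\delta$ and $A^{1+|1-\alpha|-\delta}$. The second exponent is at least $\delta$, by the definition of $\delta$. So Lemma~\ref{lem:rate} gives
\[
\frac1KC_\Sigma(A,\alpha)\geq\max(1-\alpha,\delta)\log A-O(1)=w(\alpha)\log A-O(1),
\]
as claimed.
\end{IEEEproof}

By (\ref{eq:gdof}), Lemma~\ref{lem:all} gives $d(\alpha)\geq w(\alpha)$. Together with the outerbound, this proves Theorem~\ref{thm:main}.

{\it Remark 2:} The proof makes no distinction between regimes, but its parameters can be read off in each of them. The table lists their sizes up to constant factors.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c|c|c|c}
Interference & $\alpha$ & $p$ & $q$ & values of $U_k$ & values of $V_k$\\ \hline
noisy & $[0,\frac12]$ & $1$ & $A^{1-\alpha}$ & $1$ & $A^{1-\alpha}$\\
weak & $[\frac12,\frac23]$ & $1$ & $A^{1-\alpha}$ & $A^{2\alpha-1}$ & $A^{1-\alpha}$\\
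moderately weak & $[\frac23,1)$ & $A^{3\alpha/2-1}$ & $A^{\alpha/2}$ & $A^{\alpha/2}$ & $A^{1-\alpha}$\\
strong & $(1,2]$ & $A^{\alpha/2}$ & $A^{1-\alpha/2}$ & $A^{\alpha/2}$ & $1$\\
very strong & $[2,\infty)$ & $A^{\alpha-1}$ & $1$ & $A$ & $1$
\end{tabular}
\end{center}
Under strong interference, for example, user $k$ sends $qU_k$ and receives $qU_k+pS_k+Z_k$. Reduction modulo $p$ removes all the interference, and multiplication by $q$ is invertible modulo $p$. The two regimes in which both $p$ and $q$ grow are the two in which \cite{JV} uses repetition and successive cancellation.

{\it Remark 3:} The hypothesis $\alpha\neq1$ enters only at (\ref{eq:chooseA}). At $\alpha=1$ the cross gain equals $1$ at every SNR, which forces $p=q=1$ and leaves no room for a common symbol. This is how the singularity appears in the present proof.

\section{Conclusion}
The GDOF of the symmetric Gaussian $K$ user interference channel follow from one input distribution, one divisibility argument and one entropy bound. By (\ref{eq:outer}) and Lemma~\ref{lem:all}, the scheme is within a constant number of bits of the sum capacity along a sequence of SNR values whose gaps are bounded on the decibel scale. Like the proof in \cite{JV}, ours establishes the lower bound at selected SNR values, which is what the definition (\ref{eq:gdof}) requires. It does not address the capacity at other gains, for which we refer to \cite{OEN}. It would be interesting to know whether a similar choice of coprime gains shortens GDOF proofs for other symmetric networks.

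\begin{thebibliography}{10}
\bibitem{ETW} R.~H. Etkin, D.~N.~C. Tse, and H.~Wang, ``Gaussian interference channel capacity to within one bit,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, pp.~5534--5562, 2008.

\bibitem{JV} S.~A. Jafar and S.~Vishwanath, ``Generalized degrees of freedom of the symmetric Gaussian $K$ user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~7, pp.~3297--3303, 2010. arXiv:0804.4489.

\bibitem{OEN} O.~Ordentlich, U.~Erez, and B.~Nazer, ``The approximate sum capacity of the symmetric Gaussian $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~6, pp.~3450--3482, 2014. arXiv:1206.0197.

\bibitem{DTD} A.~Dytso, D.~Tuninetti, and N.~Devroye, ``Interference as noise: Friend or foe?'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~6, pp.~3561--3596, 2016. arXiv:1506.02597.

\bibitem{HK} T.~S. Han and K.~Kobayashi, ``A new achievable rate region for the interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~1, pp.~49--60, 1981.

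\bibitem{OW} L.~H. Ozarow and A.~D. Wyner, ``On the capacity of the Gaussian channel with a finite number of input levels,'' \emph{IEEE Trans. Inf. Theory}, vol.~36, no.~6, pp.~1426--1428, 1990.

\bibitem{MGK} A.~S. Motahari, S.~Oveis Gharan, and A.~K. Khandani, ``Real interference alignment with real numbers,'' arXiv:0908.1208, 2009.

\bibitem{OE} O.~Ordentlich and U.~Erez, ``Interference alignment at finite SNR for time-invariant channels,'' arXiv:1104.5456, 2011.

\bibitem{JaV} A.~Jafarian and S.~Vishwanath, ``Achievable rates for $K$-user Gaussian interference channels,'' arXiv:1109.5336, 2011.

\bibitem{EK} A.~El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\end{thebibliography}
\end{document}
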